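\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{probl}{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\P{{\mathcal P}}
\def\dd{{\mathrm{d}}}
\def\ii{{\mathrm{i}}}
\def\tr{{\mathrm{tr}}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\spn}{\mathrm{span}}

\title[Moment problem for algebras generated by a Fr\'echet space]
{Moment problem for\\ algebras generated by a Fr\'echet space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Fr\'echet spaces $V$ for which the moment problem on algebras generated by $V$ can be solved by measures on the continuous characters. For functionals whose one dimensional marginals are determinate, the necessary and sufficient condition is a convex hull condition with polynomial decay on the zero neighbourhoods of $V$. It describes exactly the spaces on which positivity and Carleman's condition yield a representing measure, and it is strictly weaker than nuclearity. We also find the exact condition for each prescribed growth of the moments. When neither growth nor determinacy is assumed, the exact condition is nuclearity. This gives a converse to the theorems of Borchers--Yngvason and of Berezansky--Kondratiev--\v{S}ifrin.
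\end{abstract}
\maketitle

\section*{Introduction}

\noindent
Let $A$ be a unital commutative $\RR$--algebra generated by a linear subspace $V$ which carries a locally convex topology. We write $X(A)$ for the set of real characters of $A$ with the topology of pointwise convergence, and $X_c(A)$ for the set of those characters whose restriction to $V$ is continuous. The basic example is the symmetric algebra $A=S(V)$, for which $X(A)$ is the algebraic dual $V^*$ and $X_c(A)$ is the topological dual $V'$. We study the following question, which is the subject of the article \cite{IKKM23} by Infusino, Kuhlmann, Kuna and Michalski.

\begin{probl}
Given a linear functional $L$ on $A$ with $L(1)=1$, is there a Radon measure $\nu$ on $X(A)$ which is carried by $X_c(A)$ and satisfies
\[
L(a)=\int\alpha(a)\,\dd\nu(\alpha)\qquad\text{for all }a\in A\,?
\]
\end{probl}

A Radon measure satisfying this identity is a \emph{representing measure} for $L$. It is \emph{carried by} a set if that set contains a Borel set of full measure. When the answer is positive we call $L$ \emph{solvable}.

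The Problem has a finite dimensional part and a topological part. The first asks that $L$ be \emph{locally representable}, i.e.\ have a representing measure on each subalgebra generated by finitely many elements of $V$. The theorems of Haviland and Nussbaum provide criteria for this. The second asks to pass from these measures to a measure on $X_c(A)$. It is classically handled by assuming that $V$ is nuclear, see \cite{KM60}, \cite{BS71}, \cite{BY75}, \cite{He75}, \cite[Chapter~5]{BK95} and, more recently, \cite{Sm18} and \cite{IKKM23}. Arbitrary locally convex spaces are treated in \cite{GIKM18}, under a continuity assumption which forces the measure to have compact support. The survey \cite[Section~3]{IK17} asks what happens between these two settings.

In this article we determine which Fr\'echet spaces allow this passage. The answer depends on the class of functionals, but it always has the same shape. For seminorms $p,q$ on $V$ and a null sequence $a=(a_n)$, write $p\prec_a q$ if the unit ball of $q$ lies, in the completion of $(V,p)$, in the closed absolutely convex hull of a sequence $(v_n)$ with $p(v_n)=O(a_n)$. Let $V$ be a Fr\'echet space, and consider the locally representable functionals for which $v\mapsto L(v^2)$ is continuous. We show that all such functionals in a given class are solvable if and only if for each continuous seminorm $p$ there is a continuous seminorm $q$ with $p\prec_a q$, where $a$ is as follows.

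\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
assumption on all $v\in V$ & rate $a_n$ & \\ \hline
$L(v^{2k})^{1/2k}\le m_k\,r(v)$ for all $k$ & $1/\inf_k m_kn^{1/k}$ & Theorem \ref{thm-growth}\\
$(L(v^n))_n$ is determinate & $n^{-\lambda}$, $\lambda>0$ depending on $p$ & Theorem \ref{thm-det}\\
none & $n^{-\lambda}$, $\lambda>0$ independent of $p$ & Theorem \ref{thm-nuclear}
\end{tabular}
\end{center}

\noindent
In the first row $(m_k)$ is any fixed sequence increasing to infinity, and $r$ is a continuous seminorm which may depend on $L$. For analytic growth, $m_k=k$, the rate is $1/\log n$.

Our central result is the second row. It implies that the Nussbaum type theorem for nuclear spaces in \cite[Corollary~3.1]{IKKM23} holds verbatim on a strictly larger class of spaces, and that it fails on every other Fr\'echet space. This class contains, for instance, the non-nuclear spaces $\bigcap_{s<\sigma}B^s_{1,1}(\mathbb T^d)$. The condition in the third row is equivalent to nuclearity. Hence nuclearity is necessary for the Haviland type theorem of \cite{BY75}. It is also necessary for the theorem of Berezansky, Kondratiev and \v{S}ifrin in the form \cite[Theorem~6.1]{GIKM18}, where the growth condition is imposed only on a total subset of $V$.

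The proofs rest on two new facts. One is a uniform boundedness principle: if all one dimensional marginals of $L$ are determinate, then a single continuous seminorm controls the moments of every order (Proposition~\ref{prop-ubp}). The other converts a probabilistic domination between successive seminorms into a convex hull inclusion (Proposition~\ref{prop-hull}).

The closest earlier work concerns cylindrical measures. Okazaki and Takahashi \cite{OT94} prove a converse of Minlos' theorem which covers Fr\'echet spaces: if every continuous cylindrical measure on $V'$ is Radon, then $V$ is nuclear. They also exhibit a non-nuclear Fr\'echet space on whose dual all continuous Gaussian cylindrical measures are Radon. These results do not decide the Problem, since a continuous cylindrical measure need not have moments, and moments need not determine it. Our domination condition and its use in Proposition~\ref{prop-exist} adapt the theory of summing and radonifying maps of Schwartz \cite{Sw71} and Kwapie\'n, extended to Orlicz functions by Assouad \cite{As72}. For a single Gaussian process, convex hulls with logarithmic decay appear in Talagrand's characterization of boundedness \cite{Ta87}.

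The article is organized as follows. Section~\ref{sec-prelim} fixes the notation, introduces the relation $\prec_a$ and proves a lemma on products of three kernels. In Section~\ref{sec-main} we study the domination condition (Subsection~\ref{sub-dom}) and then prove the three characterizations (Subsections \ref{sub-growth}--\ref{sub-nuclear}). In Section~\ref{sec-sym} we compare them with the classical theorems on the symmetric algebra and give examples which separate the three classes. Appendix~\ref{sec-app} contains the proofs of two auxiliary lemmas.

\section{Preliminaries}\label{sec-prelim}

All vector spaces are real, $A$ is an algebra generated by $V$ as above, and linear functionals on $A$ are normalized by $L(1)=1$. If $V$ is locally convex, $\P$ denotes the set of its continuous seminorms.

For a seminorm $p$ on $V$ we set $B_1(p):=\{v\in V:p(v)\le1\}$ and
\[
p'(x):=\sup_{v\in B_1(p)}|x(v)|\in[0,\infty]\quad(x\in V^*),\qquad V'_p:=\{x\in V^*:p'(x)<\infty\}.
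\]
Thus $(V_p',p')$ is the dual of the Banach space $\overline V_p$ obtained by completing $V/\ker(p)$. The norm of $\overline V_p$ is again denoted by $p$. We put $X_p(A):=\{\alpha\in X(A):\alpha\!\restriction_V\in V_p'\}$.

A \emph{quadratic module} is a set $Q\subseteq A$ which contains $1$ and is stable under addition and under multiplication by squares. We write $K_Q$ for the set of characters which are non-negative on $Q$. For $K\subseteq X(A)$, $\Pos(K)$ is the set of elements of $A$ on which all characters in $K$ are non-negative. Let $J$ be the directed set of unital subalgebras generated by finite dimensional subspaces of $V$.

\begin{dfn}
A functional $L$ on $A$ is \emph{locally $Q$--representable} if for each $S\in J$ the restriction $L\!\restriction_S$ has a representing measure carried by $K_{Q\cap S}\subseteq X(S)$. For $Q=\sum A^2$ we say \emph{locally representable}.
\end{dfn}

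If $L$ is non-negative on squares we set
\[
\|v\|_{2k}:=L(v^{2k})^{1/2k}\qquad(v\in V,\ k\in\NN).
\]
For locally $Q$--representable $L$ these are seminorms on $V$, increasing in $k$.

\begin{rem}\label{rem-local}
Each of the following implies that $L$ is locally $Q$--representable.
\begin{enumerate}[label=(\alph*)]
\item $L(\Pos(K_Q))\subseteq[0,\infty)$. This is Haviland's theorem \cite[Theorem~1.14]{Sm17}, applied to each $S\in J$.
\item $L(Q)\subseteq[0,\infty)$ and every $v\in V$ satisfies \emph{Carleman's condition} $\sum_k\|v\|_{2k}^{-1}=\infty$. This is Nussbaum's theorem with localization of the support, see \cite[Theorems 3.16 and~3.17]{IKKM22}. In this case each Hamburger moment sequence $(L(v^n))_n$ is determinate.
\end{enumerate}
\end{rem}

It is convenient to realize such a functional by random variables. The next lemma is a variant of the projective limit construction of \cite{IKKM22} and is proved in Subsection~\ref{app-process}.

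\begin{lem}\label{lem-process}
Let $L$ be locally $Q$--representable. There is a Radon probability measure $\PP$ on the compact space $[-\infty,\infty]^A$ whose coordinates $z_a$ are integrable with $\EE z_a=L(a)$, and such that for all $a,b\in A$, $c\in\RR$ and $g\in Q$ we have almost surely
\begin{equation}\label{eq-identities}
z_1=1,\qquad z_{ca+b}=cz_a+z_b,\qquad z_{ab}=z_az_b,\qquad z_g\ge0 .
\end{equation}
\end{lem}

In particular $\|v\|_{2k}$ is the $L^{2k}$--norm of $z_v$. We use the symbol $\|\cdot\|_{2k}$ for the $L^{2k}$--norm of any random variable.

\subsection{Convex hulls and nuclear spaces}

A \emph{rate} is a non-increasing sequence $a=(a_n)$ of positive numbers with $a_n\to0$ and $a_n=O(a_{2n})$.

\begin{dfn}
Let $p,q$ be seminorms on $V$ and $a$ a rate. We write $p\prec_aq$ if there is a sequence $(v_n)$ in $\overline V_p$ such that
\begin{equation}\label{eq-hull}
p(v_n)=O(a_n)\qquad\text{and}\qquad q'(x)\le\sup_n|x(v_n)|\quad\text{for all }x\in V_p'.
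\end{equation}
\end{dfn}

By the bipolar theorem, the second condition says that the image of $B_1(q)$ in $\overline V_p$ lies in the closed absolutely convex hull of the $v_n$. This hull is the compact set $\{\sum_nc_nv_n:\sum_n|c_n|\le1\}$. The relation is not affected by multiplying $p$ or $q$ by a positive constant. It persists when $q$ is increased or $p$ is decreased.

\begin{lem}\label{lem-product}
If $p\prec_aq$ and $q\prec_br$, then $p\prec_{ab}r$, where $ab:=(a_nb_n)$.
\end{lem}

\begin{proof}
Let $(u_i)\subseteq\overline V_p$ and $(v_n)\subseteq\overline V_q$ be the corresponding sequences, with $p(u_i)\le Ca_i$ and $q(v_n)\le Cb_n$. The canonical map $\overline V_q\to\overline V_p$ sends the closed unit ball into the hull of the $u_i$. So it sends $v_n$ to $Cb_n\sum_ic_{n,i}u_i$, where $\sum_i|c_{n,i}|\le1$. Put $w_n:=Cb_n\sum_{i>n}c_{n,i}u_i$. Then $p(w_n)\le C^2a_nb_n$. Since $b_n\le b_i$ for $i\le n$, we have
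\[
|x(v_n)|\le C\sup_i|x(b_iu_i)|+|x(w_n)|\qquad\text{for all }x\in V_p'.
\]
Interlacing the sequences $(2Cb_iu_i)$ and $(2w_i)$ gives the assertion.
\end{proof}

We call a finite family $x_1,\dots,x_n$ in $V^*$ \emph{$p$--Bessel} if $\sum_ix_i(v)^2\le p(v)^2$ for all $v\in V$. A locally convex space is nuclear if and only if
\begin{equation}\label{eq-nuclear}
\forall p\in\P\ \exists q\in\P:\quad\sum_iq'(x_i)^2\le1\ \text{ for every $p$--Bessel family }(x_i).
\end{equation}
Indeed, \eqref{eq-nuclear} says that the inclusions $V_p'\to V_q'$ can be chosen $2$--summing. The space $V$ is nuclear exactly when they can be chosen nuclear \cite[Section~4.1]{Pi72}. Nuclear maps are $2$--summing, and a product of two $2$--summing maps is nuclear \cite[Theorem~5.31]{DJT95}.

\subsection{Kernels on finite probability spaces}

A \emph{growth sequence} is a sequence $m$ with $1=m_1\le m_2\le\dots\le\infty$ and $m_k\to\infty$. It is \emph{finite} if all $m_k$ are finite. We associate with it the function
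\[
\Phi(t)=\Phi_m(t):=\min_{k\in\NN}m_kt^{1/k}\qquad(t\ge1).
\]
It is continuous, non-decreasing and unbounded, and
\begin{equation}\label{eq-Phi}
1\le\Phi(t)\le t,\qquad\Phi(2t)\le2\Phi(t),\qquad\Phi(t^c)\le\Phi(t)^c\quad\text{for }c\ge1.
\end{equation}
Hence $\Phi^{-\theta}:=(\Phi(n)^{-\theta})_n$ is a rate for each $\theta>0$. For $m_k=k$ we have $1+\log t\le\Phi(t)\le e(1+\log t)$. For $r\in\NN$, let $m^{(r)}$ be the growth sequence which equals $1$ for $k\le r$ and $\infty$ for $k>r$. Its function is $\Phi(t)=t^{1/r}$.

Let $(\Omega,\mu)$ be a finite probability space, always with positive weights. We call $h\in\RR^\Omega$ \emph{$\Phi$--integrable} if
\[
\int|h|\,\dd\mu\le1\qquad\text{and}\qquad\int_{\{|h|>t^2\}}|h|\,\dd\mu\le\frac1{\Phi(t)}\quad\text{for all }t\ge1 .
\]
In this subsection, norms of operators and functionals refer to the supremum norm unless stated otherwise. We begin with an instance of the random sampling argument for $\varepsilon$--nets, cf.\ \cite{HW87}.

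\begin{lem}\label{lem-sampling}
Let $M,R\ge1$ and let $E\subseteq\RR^\Omega$ be a subspace of dimension at most $R$. There is a set $\Psi$ of at most $29M^2R^3$ linear functionals on $\RR^\Omega$, each of norm at most $1$, such that
\[
\Big|\int hg\,\dd\mu\Big|\le2\max_{\psi\in\Psi}|\psi(g)|
\]
for all $g\in E$ and all $h$ with $\int|h|\,\dd\mu\le1$ and $\|h\|_\infty\le M$.
\end{lem}

\begin{proof}
Put $\eta:=(3MR)^{-1}$. Choose an $\eta$--net $N$ in the unit sphere of $E$ with $|N|\le(3/\eta)^R$. For $g\in N$ let $\tau(g)$ be the largest number with $\mu(|g|\ge\tau(g))\ge\eta$. Then $\mu(|g|>\tau(g))<\eta$, and so $|\int hg\,\dd\mu|\le\tau(g)+M\eta$.

Draw $n:=\lceil3R\eta^{-2}\rceil$ independent points with law $\mu$. The probability that they miss one of the sets $\{|g|\ge\tau(g)\}$, $g\in N$, is at most $(3/\eta)^Re^{-\eta n}<1$. So there are $\omega_1,\dots,\omega_n$ with $\tau(g)\le\max_i|g(\omega_i)|$ for all $g\in N$. Approximating by the net, we obtain for all $g\in E$
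\[
\Big|\int hg\,\dd\mu\Big|\le\max_i|g(\omega_i)|+(M+2)\eta\|g\|_\infty\le\max_i|g(\omega_i)|+R^{-1}\|g\|_\infty .
\]
The coordinate functionals $e_j^*$ of an Auerbach basis of $E$ have norm $1$ and satisfy $\|g\|_\infty\le R\max_j|e_j^*(g)|$. Let $\Psi$ consist of norm preserving extensions of the $e_j^*$ and of the evaluations at the $\omega_i$. Then $|\Psi|\le R+27M^2R^3+1$.
\end{proof}

The next lemma is the source of the convex hulls in our main results. Its constants do not depend on the probability spaces. From now on $\theta:=1/68$.

\begin{lem}\label{lem-kernels}
Let $(\Omega_i,\mu_i)$, $i=0,1,2$, be finite probability spaces and $\Omega_3$ a set. For $i=1,2,3$ let $K_i\colon\RR^{\Omega_{i-1}}\to\ell_\infty(\Omega_i)$ be given by
\[
(K_if)(y)=\int k_i(y,\omega)f(\omega)\,\dd\mu_{i-1}(\omega),
\]
where every row $k_i(y,\cdot)$ is $\Phi$--integrable. Then there are linear functionals $\varphi_n$ on $\RR^{\Omega_0}$ with $\|\varphi_n\|\le216\,\Phi(n)^{-\theta}$ and
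\[
\|K_3K_2K_1f\|_\infty\le\sup_n|\varphi_n(f)|\qquad\text{for all }f\in\RR^{\Omega_0}.
\]
\end{lem}

\begin{proof}
For $l\ge1$ choose $t_l$ with $\Phi(t_l)=2^l$. The $t_l$ increase, and $t_l\ge2^l$ by \eqref{eq-Phi}. Let $K_i^{(l)}$ be the operator whose kernel equals $k_i$ where $|k_i|\le t_l^2$ and vanishes elsewhere, and let $K_i^{(0)}:=0$. Then $\|K_i^{(l)}\|\le1$ and $\|K_i-K_i^{(l)}\|\le2^{-l}$.

We first approximate $K_2K_1$ by operators of small rank. Let $l\ge1$. The rows of the truncated kernels have $L^2$--norm at most $t_l$. Hence $K_1^{(l)}\colon L^2(\mu_0)\to L^2(\mu_1)$ has Hilbert--Schmidt norm at most $t_l$, and $K_2^{(l)}\colon L^2(\mu_1)\to\ell_\infty(\Omega_2)$ has norm at most $t_l$. Keeping the singular values of $K_1^{(l)}$ which exceed $t_l^{-2}$, we get an operator $H_l$ of rank at most $t_l^6$ with $\|K_1^{(l)}-H_l\|_{L^2\to L^2}\le t_l^{-2}$. For $G_l:=K_2^{(l)}H_l$ this gives
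\[
\|K_2K_1-G_l\|\le2\cdot2^{-l}+t_l^{-1}\le3\cdot2^{-l}.
\]
Put $G_0:=0$, $D_l:=G_l-G_{l-1}$ and $E_j:=K_3^{(j)}-K_3^{(j-1)}$. Then
\[
K_3K_2K_1=\sum_{j,l\ge1}E_jD_l,\qquad\|D_l\|\le9\cdot2^{-l},\qquad\operatorname{rank}D_l\le2t_l^6 .
\]
The rows of the kernel of $E_j$ have $L^1$--norm at most $2^{1-j}$ and are bounded by $t_j^2$.

Fix $j,l$ and call $s:=\max(j,l)$ their level. We apply Lemma~\ref{lem-sampling} to the range of $D_l$ and to the rows of $2^{j-1}E_j$, with $R=2t_s^6$ and $M=t_s^3$. It shows that $\|E_jD_lf\|_\infty$ is bounded by the largest modulus at $f$ of at most $232\,t_s^{24}$ functionals $2^{2-j}\psi\circ D_l$. Each of these has norm at most $36\cdot2^{-j-l}$. Multiply them by $6\cdot2^{(j+l)/2}$, so that their norms are at most $216\cdot2^{-s/2}$. Since $\sum_{j,l}2^{-(j+l)/2}<6$, the supremum of the moduli of all the resulting functionals bounds $\|K_3K_2K_1f\|_\infty$.

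Enumerate these functionals by increasing level. If $\varphi_n$ has level $s$, then $n\le232\,s^2t_s^{24}\le t_s^{34}$. By \eqref{eq-Phi} we get $\Phi(n)\le2^{34s}$, i.e.\ $2^{-s/2}\le\Phi(n)^{-\theta}$.
\end{proof}

\section{Main results}\label{sec-main}

In Subsection~\ref{sub-dom} we introduce a condition on a pair of seminorms which governs the existence of representing measures, and we relate it to the convex hull condition. In the remaining subsections we apply it to functionals of prescribed growth, to functionals with determinate marginals, and to arbitrary functionals with continuous moments.

\subsection{The domination condition}\label{sub-dom}

A \emph{simple random functional} is a random element $Y$ of $V^*$ which takes finitely many values, each with positive probability. Let $m$ be a growth sequence and $p$ a seminorm on $V$. We say that $Y$ is \emph{$(m,p)$--bounded} if
\[
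\|Y(v)\|_{2k}\le m_kp(v)\qquad\text{for all }v\in V\text{ and all $k$ with }m_k<\infty.
\]
In this case the values of $Y$ lie in $V_p'$. A functional $L$ is \emph{$(m,p)$--bounded} if the same inequalities hold for $\|v\|_{2k}$.

\begin{dfn}
A seminorm $q$ on $V$ \emph{$m$--dominates} $p$ with constant $C>0$ if every $(m,p)$--bounded simple random functional takes a value $x$ with $q'(x)\le C$.
\end{dfn}

Constant random functionals show that $q'\le Cp'$, and hence $p\le Cq$. The condition also implies a tail bound: for every $(m,p)$--bounded simple $Y$,
\begin{equation}\label{eq-tail}
\PP(q'(Y)>t)\le C^2t^{-2}\qquad\text{for all }t>0 .
\end{equation}
To see this, let $\pi>0$ be the probability on the left. Conditionally on $q'(Y)>t$, the random functional $\pi^{1/2}Y$ is $(m,p)$--bounded, and so $\pi^{1/2}t\le C$.

\begin{prop}\label{prop-exist}
Suppose that $q$ $m$--dominates $p$. Then every locally $Q$--representable $(m,p)$--bounded functional $L$ on $A$ has a representing measure carried by $K_Q\cap X_q(A)$.
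\end{prop}

\begin{proof}
Take $\PP$ as in Lemma~\ref{lem-process}. If $\mathcal G$ is a finite $\sigma$--algebra of Borel sets, then $Y(v):=\EE(z_v\mid\mathcal G)$ defines a simple random functional. It is $(m,p)$--bounded by Jensen's inequality. Let $v_1,\dots,v_d\in B_1(q)$. We apply \eqref{eq-tail} along an increasing sequence of finite $\sigma$--algebras which generates the $\sigma$--algebra of $z_{v_1},\dots,z_{v_d}$. Martingale convergence and Fatou's lemma give
\[
\PP\big(\max_i|z_{v_i}|\le t\big)\ge1-C^2t^{-2}.
\]
These closed sets form a downward directed family. Since $\PP$ is Radon, the same lower bound holds for their intersection $E_t:=\{|z_v|\le t\text{ for all }v\in B_1(q)\}$.

Let $F_t$ be the support of the restriction of $\PP$ to $E_t$. It is compact and $\PP(F_t)=\PP(E_t)$. Each $a\in A$ is a polynomial in elements of $B_1(q)$. By \eqref{eq-identities}, $z_a$ is essentially bounded on $E_t$, and so it is bounded on $F_t$. The coordinates are therefore continuous real functions on $F_t$, and each of the relations \eqref{eq-identities} holds at every point of $F_t$. This means that $F_t$ is a compact subset of $K_Q\cap X_q(A)$. The restriction of $\PP$ to the set $\bigcup_{t\in\NN}F_t$, which has full measure, is the required measure.
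\end{proof}

We next compare domination with the convex hull condition. One direction is a union bound.

\begin{lem}\label{lem-union}
If $p\prec_{1/\Phi_m}q$, then $q$ $m$--dominates $p$.
\end{lem}

\begin{proof}
Take $(v_n)$ as in \eqref{eq-hull} with $p(v_n)\le C/\Phi(n)$. Let $Y$ be simple and $(m,p)$--bounded. Its moment bounds extend to $\overline V_p$ by continuity. For each $n$ choose $k$ with $\Phi(n)=m_kn^{1/k}$. Markov's inequality gives
\[
\PP(|Y(v_n)|>2C)\le\Big(\frac{m_k}{2\Phi(n)}\Big)^{2k}\le\frac1{4n^2}.
\]
These probabilities have sum less than $1$, so $Y$ takes a value $x$ with $q'(x)\le2C$.
\end{proof}

For the other direction we use a finite dimensional form of Pietsch's domination argument, cf.\ \cite[Theorem~2.12]{DJT95} and \cite{As72}.

\begin{lem}\label{lem-pietsch}
Let $q$ $m$--dominate $p$ with constant $C$, and let $F\ne\{0\}$ be a finite dimensional subspace of $V_p'$. There are a finite probability space $(\Omega,\mu)$ and a map $u\colon\Omega\to B_1(p)$ with the following property. For each $v\in B_1(q)$ there is a $\Phi$--integrable function $h$ such that
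\[
x(v)=4C\int h\cdot(x\circ u)\,\dd\mu\qquad\text{for all }x\in F.
\]
\end{lem}

\begin{proof}
Both $p'$ and $q'$ are norms on $F$. Let $\Sigma:=\{x\in F:q'(x)=2C\}$, and let $\Sigma_0\subseteq\Sigma$ be a finite $\frac12$--net for $p'$. Consider on $\Sigma_0$ the functions $x\mapsto(x(w)/m_k)^{2k}$, where $w\in B_1(p)$ and $m_k<\infty$. No random functional with values in $\Sigma_0$ is $(m,p)$--bounded. So for each probability measure on $\Sigma_0$ one of these functions has integral greater than $1$. It follows that some convex combination of them is greater than $1$ everywhere on $\Sigma_0$. Otherwise a functional separating their convex hull from $(1,\infty)^{\Sigma_0}$ would give a probability measure for which all integrals are at most $1$.

Thus there are a finite probability space $(\Omega,\mu)$ and maps $u\colon\Omega\to B_1(p)$ and $k\colon\Omega\to\NN$ such that
\[
G(f):=\int\big(f(\omega)/m_{k(\omega)}\big)^{2k(\omega)}\,\dd\mu(\omega)\qquad(f\in\RR^\Omega)
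\]
satisfies $G(x\circ u)>1$ for all $x\in\Sigma_0$. Let $N$ be the gauge of the absolutely convex set $\{G\le1\}$. We have $N(x\circ u)\le\|x\circ u\|_\infty\le p'(x)$ on $F$, and $N(x\circ u)\ge1$ on $\Sigma_0$. Hence $N(x\circ u)\ge\frac12$ on $\Sigma$, that is, $q'(x)\le4C\,N(x\circ u)$ on $F$.

For $v\in B_1(q)$, the Hahn--Banach theorem now provides $h$ which satisfies the stated identity and has $\int hf\,\dd\mu\le1$ whenever $G(f)\le1$. If $\mu(E)\le t^{-2}$, then $f:=\Phi(t)\operatorname{sign}(h)1_E$ has $G(f)\le1$, because $\Phi(t)/m_k\le t^{1/k}$ for all $k$. Therefore $\int_E|h|\,\dd\mu\le1/\Phi(t)$. For $t=1$ this gives $\int|h|\,\dd\mu\le1$. By Markov's inequality we may then take $E=\{|h|>t^2\}$.
\end{proof}

\begin{prop}\label{prop-hull}
Let $p_0,\dots,p_6$ be seminorms on $V$ such that $p_i$ $m$--dominates $p_{i-1}$ for $i=1,\dots,6$. Then $p_0\prec_{\Phi_m^{-\theta}}p_6$.
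\end{prop}

\begin{proof}
Let $C_i$ be the constants. We first use only $p_0,\dots,p_3$. Let $F$ be a non-zero finite dimensional subspace of $V_{p_0}'$; it lies in every $V_{p_i}'$. For $i=0,1,2$, Lemma~\ref{lem-pietsch} gives $(\Omega_i,\mu_i)$ and $u_i\colon\Omega_i\to B_1(p_i)$. Let $u_3$ be the identity of $\Omega_3:=B_1(p_3)$. Applying the lemma to each value of $u_i$, we obtain operators $K_i$ as in Lemma~\ref{lem-kernels} with
\[
x\circ u_i=4C_i\,K_i(x\circ u_{i-1})\qquad(x\in F,\ i=1,2,3).
\]
Since $p_3'(x)=\|x\circ u_3\|_\infty$, Lemma~\ref{lem-kernels} yields linear functionals $\varphi_n^F$ on $V_{p_0}'$, namely $x\mapsto64C_1C_2C_3\,\varphi_n(x\circ u_0)$, such that
\[
|\varphi_n^F|\le C'\Phi(n)^{-\theta}p_0'\qquad\text{and}\qquad p_3'(x)\le\sup_n|\varphi_n^F(x)|\quad(x\in F).
\]
Here $C'$ does not depend on $F$. Let $F$ increase. By Tychonoff's theorem there is a subnet along which every $\varphi^F_n$ converges pointwise. The first bound is uniform in $F$ and tends to zero with $n$, so both inequalities pass to the limit. We get elements $\psi_n$ of the bidual of $\overline V_{p_0}$ with
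\begin{equation}\label{eq-bidual}
\|\psi_n\|=O(\Phi(n)^{-\theta})\qquad\text{and}\qquad p_3'(x)\le\sup_n|\psi_n(x)|\quad(x\in V_{p_0}').
\end{equation}

The operator $x\mapsto(\psi_n(x))_n$ from $V_{p_0}'$ to $c_0$ is compact. By \eqref{eq-bidual}, so is the inclusion $V_{p_0}'\to V_{p_3}'$. This inclusion is the adjoint of the canonical map $\iota\colon\overline V_{p_3}\to\overline V_{p_0}$. Hence $\iota$ is compact, and its second adjoint $\iota''$ takes values in $\overline V_{p_0}$. Now apply \eqref{eq-bidual} to $p_3,\dots,p_6$. The images under $\iota''$ of the resulting functionals satisfy \eqref{eq-hull} for the pair $p_0,p_6$.
\end{proof}

All our non-solvable functionals come from the following construction. The moment problem may be indeterminate, so we must exclude every representing measure. For this purpose we make the relevant marginals bounded.

\begin{lem}\label{lem-hump}
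Let $p=p_1\le p_2\le\dots$ be seminorms on $V$, and let $r_k$ be seminorms with $p=r_1\le r_k$ for all $k$. Let $Y_j$ be simple random functionals with values in $V_p'$ such that
\[
p_j'(Y_j)\ge j\qquad\text{and}\qquad\|Y_j(v)\|_{2k}\le\varepsilon_{j,k}\,r_k(v)\quad(v\in V),
\]
where $\varepsilon_{j,k}\to0$ as $j\to\infty$ for each $k$. Let $D\subseteq V$ be countable. Then there is a locally representable functional $L$ on $S(V)$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $\|v\|_{2k}\le c_kr_k(v)$ for all $v$ and $k$, with constants satisfying $\sum_kc_k^{-1}=\infty$.
\item $\sup_k\|v\|_{2k}<\infty$ for all $v\in\spn(D)$.
\item No representing measure for $L$ is carried by $\bigcup_jV_{p_j}'$.
\end{enumerate}
If each $r_k$ is a multiple of $p$ and $\varepsilon_{j,k}$ does not depend on $k$, we can take $c_k=1$.
\end{lem}

\begin{proof}
Write $D\cup\{0\}=\{d_1,d_2,\dots\}$, and put $W_0:=\emptyset$ and $k_0:=0$. We construct recursively simple random functionals $Z_i$ with values in $V'_p$ and finite sets $U_i\subseteq B_1(p_i)$. At step $i$ we put $b_i:=1+\sum_{l<i}\max p'(Z_l)$, fix an integer $k_i\ge k_{i-1}+b_i$, and require:
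\begin{enumerate}[label=(\alph*)]
\item $Z_i$ vanishes on $W_{i-1}$;
\item $\|Z_i(v)\|_{2k}\le2^{-i}r_k(v)$ for all $v\in V$ and $k\le k_i$;
\item $\PP(\max_{u\in U_i}|Z_i(u)|>i)\ge\frac12$.
\end{enumerate}
We then set $W_i:=W_{i-1}\cup U_i\cup\{d_i\}$.

To find $Z_i$, choose $w_1,\dots,w_d\in W_{i-1}$ which form a basis of $\spn(W_{i-1})$ modulo $\ker(p)$, and biorthogonal functionals $\xi_1,\dots,\xi_d\in V_p'$. For every $j$ the random functional $Z:=Y_j-\sum_lY_j(w_l)\xi_l$ satisfies (a), and
\begin{align*}
\|Z(v)\|_{2k}&\le\varepsilon_{j,k}\Big(r_k(v)+p(v)\sum_lp'(\xi_l)r_k(w_l)\Big),\\
\EE\,p'(Y_j-Z)&\le\varepsilon_{j,1}\sum_lp'(\xi_l)p(w_l).
\end{align*}
Take $j\ge i+2$ so large that $Z$ satisfies (b) and $\EE\,p'(Y_j-Z)\le\frac12$. Under the additional hypothesis of the lemma, we can achieve (b) for all $k$ at once. With probability at least $\frac12$ we have $p'(Y_j-Z)\le1$, and then $p_i'(Z)\ge p_j'(Z)\ge j-1>i$. As $Z$ takes finitely many values, there is a finite set $U_i$ for which $Z_i:=Z$ satisfies (c).

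Realize the $Z_i$ and a sequence of symmetric random signs $\sigma_i$ as an independent family, and put
\[
\zeta_v:=\sum_i\sigma_iZ_i(v)\qquad(v\in V).
\]
By (b) the series converges in every $L^{2k}$. For $k_{i-1}<k\le k_i$ we get $\|\zeta_v\|_{2k}\le c_kr_k(v)$ with $c_k:=b_i$. Each of these ranges of $k$ contributes at least $1$ to $\sum_kc_k^{-1}$. If (b) holds for all $k$, the bound holds with $c_k=1$.

Define $L(v_1\cdots v_n):=\EE(\zeta_{v_1}\cdots\zeta_{v_n})$. The joint laws of the $\zeta_v$ show that $L$ is locally representable, and (1) holds. If $v\in\spn(\bigcup_iW_i)$, then by (a) the series is a finite sum and $\zeta_v$ is bounded. This gives (2).

Let $\nu$ be any representing measure for $L$. Compactly supported measures on $\RR^{U_i}$ are determinate. So the law of $(x(u))_{u\in U_i}$ under $\nu$ is that of the bounded vector $(\zeta_u)_{u\in U_i}$. Fix all random data except $\sigma_i$. By the triangle inequality, at least one of the two values of $\sigma_i$ gives $\max_{U_i}|\zeta_u|\ge\max_{U_i}|Z_i(u)|$. Hence (c) implies $\nu(p_i'>i)\ge\frac14$. The sets $\{p_i'\le i\}$ increase to $\bigcup_jV_{p_j}'$, which therefore has measure at most $\frac34$.
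\end{proof}

\begin{cor}\label{cor-converse}
Let $m$ be a finite growth sequence, and let $p=p_1\le p_2\le\dots$ be seminorms none of which $m$--dominates $p$. Then some locally representable $(m,p)$--bounded functional on $S(V)$ has no representing measure carried by $\bigcup_jV_{p_j}'$.
\end{cor}

\begin{proof}
There are $(m,p)$--bounded simple random functionals $\widetilde Y_j$ with $p_j'(\widetilde Y_j)>j^2$. Apply Lemma~\ref{lem-hump} with $Y_j=\widetilde Y_j/j$, $r_k=m_kp$ and $\varepsilon_{j,k}=1/j$.
\end{proof}

Taking $p_j=q\ge p$ for $j\ge2$, we see that for finite $m$ the hypothesis of Proposition~\ref{prop-exist} is also necessary. For Hilbertian seminorms it reduces to the trace condition used in \cite{IKKM23}.

\begin{rem}\label{rem-trace}
Let $p\le q$ be Hilbertian, and let $\tr(p/q)$ be the supremum of $\sum_{e\in E}p(e)^2$ over all finite $q$--orthonormal sets $E$. If $m_k\ge\sqrt k$ for all $k$, then $q$ $m$--dominates $p$ if and only if $\tr(p/q)<\infty$.

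Indeed, if $Y$ is simple and $(m,p)$--bounded, then
\[
\EE\,q'(Y)^2=\sup_E\EE\sum_{e\in E}Y(e)^2\le\tr(p/q).
\]
Conversely, an orthogonal change of basis makes a given $E$ also $p$--orthogonal without changing $\sum_ep(e)^2$. Put $Y:=\sum_e\sigma_e\langle\cdot,e\rangle_p/p(e)$, with independent signs $\sigma_e$ and the sum taken over $p(e)>0$. Khintchine's inequality gives $\EE Y(v)^{2k}\le(2k-1)!!\,p(v)^{2k}\le k^kp(v)^{2k}$, so $Y$ is $(m,p)$--bounded. Since $q'(Y)^2\ge\sum_eY(e)^2=\sum_ep(e)^2$, domination with constant $C$ forces $\tr(p/q)\le C^2$.
\end{rem}

\subsection{The case of prescribed growth}\label{sub-growth}

\begin{thm}\label{thm-growth}
Let $V$ be a locally convex space and $m$ a finite growth sequence. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For each $p\in\P$ there is $q\in\P$ with $p\prec_{1/\Phi_m}q$.
\item For each $p\in\P$ there is $q\in\P$ with the following property. For every algebra $A$ generated by $V$ and every quadratic module $Q$ in $A$, each locally $Q$--representable $(m,p)$--bounded functional has a representing measure carried by $K_Q\cap X_q(A)$.
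\end{enumerate}
If $V$ is metrizable, they are also equivalent to:
\begin{enumerate}[label=(\roman*),start=3]
\item Every locally representable functional on $S(V)$ which is $(m,p)$--bounded for some $p\in\P$ is solvable.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem-union} and Proposition~\ref{prop-exist} show that (i) implies (ii), and (ii) clearly implies (iii).

Assume (ii) and let $p\in\P$. We may take $q\ge p$. Corollary~\ref{cor-converse}, with $p_j=q$ for $j\ge2$, shows that $q$ $m$--dominates $p$. If $V$ is metrizable and (iii) holds, we apply the same corollary to a fundamental sequence of seminorms starting with $p$. In both cases each $p\in\P$ is $m$--dominated by an element of $\P$. By Proposition~\ref{prop-hull}, each $p\in\P$ then satisfies $p\prec_{\Phi_m^{-\theta}}q$ for some $q\in\P$. Repeating this $1/\theta=68$ times and using Lemma~\ref{lem-product}, we obtain (i).
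\end{proof}

\subsection{The case of determinate marginals}\label{sub-det}

We say that $L$ has \emph{determinate marginals} if for every $v\in V$ exactly one measure on $\RR$ has the moments $(L(v^n))_{n\ge0}$.

\begin{thm}\label{thm-det}
For a Fr\'echet space $V$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For each $p\in\P$ there are $q\in\P$ and $\lambda>0$ with $p\prec_{(n^{-\lambda})}q$.
\item Let $A$ be any algebra generated by $V$ and $Q$ any quadratic module in $A$. Every locally $Q$--representable functional on $A$ which has determinate marginals, and for which $\|\cdot\|_2$ is continuous on $V$, has a unique representing measure. This measure is carried by $K_Q\cap X_q(A)$ for some $q\in\P$.
\item Every functional on $S(V)$ which is non-negative on squares and satisfies $\|\cdot\|_{2k}\le c_kp$ for all $k$, with $p\in\P$ and $\sum_kc_k^{-1}=\infty$, is solvable.
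\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Proposition~\ref{prop-ubp} below there is $p\in\P$ such that all $\|\cdot\|_{2k}$ are $p$--continuous. Take $q$ and $\lambda$ as in (i), and an integer $r\ge1/\lambda$. After multiplying $p$ by a constant we have $\|\cdot\|_{2r}\le p$, so $L$ is $(m^{(r)},p)$--bounded. Since $n^{-\lambda}\le n^{-1/r}$, Lemma~\ref{lem-union} shows that $q$ $m^{(r)}$--dominates $p$. Proposition~\ref{prop-exist} gives the measure.

Two representing measures give the same law to $\alpha\mapsto\alpha(v)$ for each $v\in V$. By the Cram\'er--Wold theorem they agree on the sets $\{\alpha:(\alpha(v_1),\dots,\alpha(v_d))\in O\}$ with $v_i\in V$ and $O\subseteq\RR^d$ open. These sets form a base of $X(A)$ which is stable under finite unions. Being Radon, the two measures agree on all open sets and so coincide.

(ii)$\Rightarrow$(iii) follows from Remark~\ref{rem-local}(b).

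(iii)$\Rightarrow$(i). Let $p=p_1\le p_2\le\dots$ be a fundamental sequence of seminorms starting with a given $p\in\P$. Suppose that for every $j$ the seminorm $p_j$ fails to $m^{(j)}$--dominate $p$. Then there are simple random functionals $Y_j$ with values in $V_p'$ such that $p_j'(Y_j)\ge j$ and $\|Y_j(v)\|_{2k}\le p(v)/j$ for $k\le j$. Lemma~\ref{lem-hump}, with $r_k=p$ for all $k$, contradicts (iii).

So each $p\in\P$ is $m^{(r)}$--dominated by an element of $\P$ for some $r$. This domination persists when $r$ is increased. Starting from $p$ we can therefore find six successive dominations with a common $r$. Proposition~\ref{prop-hull} gives (i) with $\lambda=\theta/r$.
\end{proof}

In the first implication the order $2r$ of the moment is chosen after the seminorm $p$. This is why a single seminorm must control all orders.

\begin{prop}\label{prop-ubp}
Let $V$ be a Fr\'echet space and $L$ a locally $Q$--representable functional on $A$ such that $\|\cdot\|_2$ is continuous on $V$. If $L$ has determinate marginals, then there is $p\in\P$ such that all the seminorms $\|\cdot\|_{2k}$ are $p$--continuous.
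\end{prop}

For the proof we use the random variables of Lemma~\ref{lem-process} and put
\[
\rho_n(v):=\inf\big\{\EE|f(z_v)|^2:f\in\CC[t],\ \deg f\le n,\ f(\ii)=1\big\}\qquad(v\in V).
\]
This is non-increasing in $n$. We have $\rho_n(v)>0$ if and only if the support of the law $\mu$ of $z_v$ has more than $n$ points, and then $\EE|f(z_v)|^2>0$ for all $f\ne0$ of degree at most $n$. By a theorem of M.~Riesz, if $\mu$ is determinate then $\CC[t]$ is dense in $L^2((1+t^2)\mu)$, see \cite[Theorem~6.1]{Sm20}. Approximating $(t-\ii)^{-1}$ by polynomials $g$ and taking $f=1-(t-\ii)g$, we get
\begin{equation}\label{eq-riesz}
(L(v^n))_n\text{ determinate}\quad\Longrightarrow\quad\lim_n\rho_n(v)=0 .
\end{equation}
The next lemma shows that a small perturbation with a large higher moment raises the degree by one with almost no loss in $\rho$.

\begin{lem}\label{lem-degree}
Let $\rho_n(v)>0$, and let $u_j\in V$ satisfy $\|u_j\|_2\to0$ and $\|u_j\|_{2n+2}\to\infty$. Then $\liminf_j\rho_{n+1}(v+u_j)\ge\rho_n(v)$.
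\end{lem}

\begin{proof}
Put $y:=z_v$ and $y_j:=z_{v+u_j}$, and suppose that the assertion fails. After passing to a subsequence, $y_j\to y$ almost surely, and there are $c<\rho_n(v)$ and polynomials $f_j$ of degree at most $n+1$ with $f_j(\ii)=1$ and $\EE|f_j(y_j)|^2\le c$. Let $N_j\ge1$ be the sum of the moduli of the coefficients of $f_j$. We may assume that $g_j:=f_j/N_j$ converges to a polynomial $g\ne0$.

If $\deg g=n+1$, there are $\delta,T>0$ with $|g_j(t)|\ge\delta|t|^{n+1}$ for $|t|\ge T$ and all large $j$. Then $\EE y_j^{2n+2}\le T^{2n+2}+c\delta^{-2}$, which contradicts $\|u_j\|_{2n+2}\to\infty$.

Hence $\deg g\le n$, and so $\EE|g(y)|^2>0$. Since $N_j^2\,\EE|g_j(y_j)|^2\le c$, Fatou's lemma shows that $(N_j)$ is bounded. A subsequence of $(f_j)$ therefore converges to a multiple $f$ of $g$. We have $\deg f\le n$ and $f(\ii)=1$, and Fatou's lemma gives $\EE|f(y)|^2\le c<\rho_n(v)$. This is impossible.
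\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ubp}]
The map $v\mapsto z_v$ is continuous into $L^2(\PP)$. By the closed graph theorem it is continuous into every $L^{2k}(\PP)$. Let $\|\cdot\|_2\le p_1\le p_2\le\dots$ be a fundamental sequence of seminorms, and suppose that no $p_l$ has the stated property. Then there are $n_1<n_2<\dots$ such that $\|\cdot\|_{2n+2}$ is not $p_l$--continuous for any $n\ge n_l$. For $n\ge n_1$ let $l(n)$ be the largest $l$ with $n_l\le n$.

The space $\{z_v:v\in V\}$ is infinite dimensional, because otherwise all $\|\cdot\|_{2k}$ would be $p_1$--continuous. The joint law of $n_1+1$ linearly independent elements of it has at least $n_1+1$ points in its support. A suitable linear combination separates $n_1+1$ of these points. Hence there are $v_{n_1}\in V$ and $c>0$ with $\rho_{n_1}(v_{n_1})>c$.

Suppose that $v_n$ satisfies $\rho_n(v_n)>c$. There are $u_j\in V$ with $p_{l(n)}(u_j)\to0$ and $\|u_j\|_{2n+2}\to\infty$. By Lemma~\ref{lem-degree}, for large $j$ the vector $v_{n+1}:=v_n+u_j$ satisfies
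\[
\rho_{n+1}(v_{n+1})>c\qquad\text{and}\qquad p_{l(n)}(v_{n+1}-v_n)\le2^{-n}.
\]
Since $l(n)\to\infty$ and $V$ is complete, $(v_n)$ converges to some $v\in V$. Let $f$ be a polynomial with $f(\ii)=1$. Then $\EE|f(z_{v_n})|^2>c$ for all large $n$, and $z_{v_n}\to z_v$ in every $L^{2k}(\PP)$. So $\EE|f(z_v)|^2\ge c$. Thus $\rho_n(v)\ge c$ for all $n$, which contradicts \eqref{eq-riesz}.
\end{proof}

\subsection{The case of no growth condition}\label{sub-nuclear}

The implication (i)$\Rightarrow$(iii) in the next theorem is known, see \cite{BY75}, \cite{Sm18} and \cite[Corollary~2.20]{IKKM23}. The new part is the converse.

\begin{thm}\label{thm-nuclear}
For a metrizable locally convex space $V$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $V$ is nuclear.
\item There is $\lambda>0$ such that for each $p\in\P$ there is $q\in\P$ with $p\prec_{(n^{-\lambda})}q$.
\item For every algebra $A$ generated by $V$ and every quadratic module $Q$ in $A$, each locally $Q$--representable functional for which $\|\cdot\|_2$ is continuous on $V$ has a representing measure carried by $K_Q\cap X_c(A)$.
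\item Every locally representable functional on $S(V)$ for which all $\|\cdot\|_{2k}$ are continuous is solvable.
\end{enumerate}
If $V$ is separable and not nuclear, then (iv) fails for a functional which moreover satisfies $\sup_k\|v\|_{2k}<\infty$ for all $v$ in a dense subspace of $V$.
\end{thm}

\begin{proof}
Let $Y$ be a $(m^{(1)},p)$--bounded simple random functional which takes the values $x_i$ with probabilities $\pi_i$. Then $(\pi_i^{1/2}x_i)$ is $p$--Bessel. So for $q$ as in \eqref{eq-nuclear} we have $\EE\,q'(Y)^2\le1$, and $q$ $m^{(1)}$--dominates $p$. Hence (i) implies (ii) by Proposition~\ref{prop-hull}, and it implies (iii) by Proposition~\ref{prop-exist}. If (ii) holds, Lemma~\ref{lem-product} allows us to take $\lambda=1$. Then \eqref{eq-hull} gives $\sum_iq'(x_i)^2\le\sum_np(v_n)^2<\infty$ for all $p$--Bessel families, and (i) follows. Clearly (iii) implies (iv).

It remains to construct a counterexample to (iv) when $V$ is not nuclear. Take $p$ as in Lemma~\ref{lem-weyl} of the Appendix and a fundamental sequence $p=p_1\le p_2\le\dots$. For each $j$ there is a $p$--Bessel family, of some length $n_j$, all of whose members $x$ satisfy
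\[
j^jn_j^{-1/4}<p_j'(x)\le\dots\le p_1'(x)\le1 .
\]
In particular $j^j<n_j^{1/4}$. For $l\le j$ write $p_l'(x)=n_j^{-\beta_l(x)}$, so that
\[
0\le\beta_1(x)\le\dots\le\beta_j(x)<\tfrac14 .
\]
Divide $[0,\frac14)$ into $j$ equal intervals. By the pigeonhole principle there is a subfamily $I_j$ with at least $n_j/j^j\ge n_j^{3/4}$ members on which each $\beta_l$, $l\le j$, varies by at most $1/j$. By a diagonal argument there is a subsequence of indices $j$ along which, for each $l$, the values of $\beta_l$ on $I_j$ converge to a number $b_l$. The $b_l$ increase to a limit $b\le\frac14$.

For each $i$ choose $j\ge i$ in this subsequence such that $|\beta_l(x)-b_l|\le1/i$ for all $l\le i$ and $x\in I_j$. Put $N_i:=n_j\ge i^{4i}$. Define $Y_i:=N_i^{b+2/i}x$, where $x$ is a uniformly chosen member of $I_j$. Then
\[
p_i'(Y_i)\ge N_i^{1/i}\ge i,\qquad p_l'(Y_i)\le N_i^{b-b_l+3/i}\quad(l\le i),
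\]
and the Bessel property gives
\[
\EE Y_i(v)^2\le N_i^{2b+4/i-3/4}p(v)^2\le N_i^{4/i-1/4}p(v)^2 .
\]
For each $k$ choose $l(k)$ with $(2k-2)(b-b_{l(k)})\le\frac18$, taking $l(1)=1$, and put $r_k:=p_{l(k)}$. For $i\ge l(k)$ we obtain
\[
\EE Y_i(v)^{2k}\le\big(N_i^{b-b_{l(k)}+3/i}r_k(v)\big)^{2k-2}\,\EE Y_i(v)^2\le N_i^{(6k-2)/i-1/8}\,r_k(v)^{2k}.
\]
For fixed $k$ the factor on the right tends to zero as $i\to\infty$. So Lemma~\ref{lem-hump} applies and gives a functional violating (iv). If $V$ is separable, we take $D$ dense.
\end{proof}

\section{The case of the symmetric algebra}\label{sec-sym}

We now determine the range of validity of the classical theorems on $S(V)$. We identify $X(S(V))$ with $V^*$. For nuclear spaces, the statement considered in the first corollary is the Nussbaum type theorem of \cite[Theorem~16]{Sm18} and \cite[Corollary~3.1]{IKKM23}.

\begin{cor}\label{cor-nussbaum}
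A Fr\'echet space $V$ satisfies condition (i) of Theorem~\ref{thm-det} if and only if the following statement holds. Let $Q$ be a quadratic module in $S(V)$ and $L$ a functional on $S(V)$ such that
\begin{enumerate}[label=(\alph*)]
\item $L(Q)\subseteq[0,\infty)$,
\item $\sum_kL(v^{2k})^{-1/2k}=\infty$ for all $v\in V$,
\item $v\mapsto L(v^2)$ is continuous on $V$.
\end{enumerate}
Then $L$ has a unique representing measure, and this measure is carried by $K_Q\cap V'$.
\end{cor}

\begin{proof}
By Remark~\ref{rem-local}(b), the statement follows from condition (ii) of Theorem~\ref{thm-det}. It clearly implies condition (iii).
\end{proof}

The theorem of Berezansky, Kondratiev and \v{S}ifrin, in the form \cite[Theorem~6.1]{GIKM18}, concerns a functional on $S(V)$, with $V$ separable and nuclear, which is non-negative on squares and continuous on each homogeneous component. It gives solvability if there is a countable total set $E\subseteq V$ such that the numbers $\sup_{v_i\in E}|L(v_1\cdots v_{2k})|^{1/2}$ define a quasi-analytic class. On a non-nuclear space this fails even when these numbers are bounded.

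\begin{cor}\label{cor-BKS}
Let $V$ be a separable metrizable locally convex space which is not nuclear. Then there are a non-solvable functional $L$ on $S(V)$ and a countable total set $E\subseteq V$ such that
\begin{enumerate}[label=(\alph*)]
\item $L(\Pos(V^*))\subseteq[0,\infty)$,
\item the form $(v_1,\dots,v_n)\mapsto L(v_1\cdots v_n)$ is continuous for each $n$,
\item $|L(v_1\cdots v_n)|\le1$ for all $n$ and all $v_1,\dots,v_n\in E$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $L$ from the last assertion of Theorem~\ref{thm-nuclear}. Local representability gives (a). H\"older's inequality $|L(v_1\cdots v_n)|\le\prod_i\|v_i\|_{2n}$ gives (b). It also gives (c), if we choose a countable total set $E$ in the dense subspace and rescale its elements so that $\sup_k\|v\|_{2k}\le1$.
\end{proof}

To separate the three conditions we use power series spaces. Let $\gamma=(\gamma_n)$ be a non-decreasing unbounded sequence of positive numbers, and consider the Fr\'echet space
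\[
\Lambda(\gamma):=\Big\{v\in\RR^\NN:p_t(v):=\sum_n|v_n|e^{-t\gamma_n}<\infty\text{ for all }t>0\Big\}.
\]

\begin{prop}\label{prop-examples}
The space $\Lambda(\gamma)$ satisfies the conditions of
\begin{enumerate}[label=(\arabic*)]
\item Theorem~\ref{thm-nuclear} if and only if $\log n=o(\gamma_n)$,
\item Theorem~\ref{thm-det} if and only if $\log n=O(\gamma_n)$,
\item Theorem~\ref{thm-growth} if and only if $\log\Phi_m(n)=o(\gamma_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
All three statements follow once we show, for $0<s<t$ and any rate $a$, that
\[
p_t\prec_ap_s\quad\Longleftrightarrow\quad e^{-(t-s)\gamma_n}=O(a_n).
\]
We have $p_s'(x)=\sup_n|x_n|e^{s\gamma_n}$. So the implication from right to left follows by using in \eqref{eq-hull} the unit vectors multiplied by $e^{s\gamma_n}$. Conversely, let $(w_n)$ be a sequence as in \eqref{eq-hull} with $p_t(w_n)\le Ca_n$. Choose $x\ne0$ which is supported on the first $n$ coordinates and annihilates $w_1,\dots,w_{n-1}$. Then $e^{-(t-s)\gamma_n}p_t'(x)\le p_s'(x)\le Ca_np_t'(x)$.
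\end{proof}

\begin{rem}\
\begin{enumerate}[label=(\roman*)]
\item For $\gamma_n=\log(n+1)$ the space $\Lambda(\gamma)$ is not nuclear, yet the statement in Corollary~\ref{cor-nussbaum} holds on it. By the wavelet description of Besov spaces \cite[Section~1.3]{Tr08}, it is isomorphic to $\bigcap_{s<\sigma}B^s_{1,1}(\mathbb T^d)$ for all $\sigma\in\RR$ and $d\in\NN$. The representing measures are then carried by the distributions of H\"older--Zygmund regularity greater than $-\sigma$. Corollary~\ref{cor-BKS} applies to the same space. Hence in Theorem~\ref{thm-det} it is not enough to assume determinacy on a dense subspace.

\item For $\gamma_n=\sqrt{\log(n+1)}$ the conditions of Theorem~\ref{thm-growth} hold with $m_k=k$, while the statement in Corollary~\ref{cor-nussbaum} fails.

\item The conditions of Theorem~\ref{thm-det} imply those of Theorem~\ref{thm-growth} for every finite $m$, because $\Phi_m(n)\le m_kn^{1/k}$. Suppose that the topology of the Fr\'echet space $V$ is defined by Hilbertian seminorms. By Remark~\ref{rem-trace}, all three conditions then reduce to nuclearity as soon as $m_k\ge\sqrt k$. So the non-nuclear spaces of Theorem~\ref{thm-det} cannot be reached with Hilbertian seminorms.

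\item The functionals of \cite{GIKM18} satisfy $\sup_k\|\cdot\|_{2k}\le p$ for some $p\in\P$, and they are solvable on every locally convex space. It is asked in \cite[Question~3.7]{IK17} whether the continuity assumption made there can be weakened with no condition on $V$, and how this affects the support. Condition (i) of Theorem~\ref{thm-growth} makes $B_1(q)$ precompact for $p$. So on an infinite dimensional normed space, allowing any unbounded growth, however slow, produces functionals with no representing measure on $V'$.
\end{enumerate}
\end{rem}

\section{Appendix}\label{sec-app}

We prove here Lemma~\ref{lem-process} and the property of non-nuclear spaces used in Theorem~\ref{thm-nuclear}.

\subsection{Realization by random variables}\label{app-process}

\begin{proof}[Proof of Lemma~\ref{lem-process}]
For $S\in J$ let $\nu_S$ be a representing measure for $L\!\restriction_S$ carried by $K_{Q\cap S}$. Extend each character of $S$ by zero to a function on $A$, and let $\PP_S$ be the image of $\nu_S$ in $[-\infty,\infty]^A$. A subnet of $(\PP_S)_{S\in J}$ converges weakly to a Radon probability measure $\PP$.

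Let $a\in A$, and let $z_a^T$ be the truncation of $z_a$ to $[-T,T]$, which is a continuous function. Whenever $a\in S$ we have
\[
\int(z_a^T)^2\,\dd\PP_S\le L(a^2)\qquad\text{and}\qquad\Big|L(a)-\int z_a^T\,\dd\PP_S\Big|\le L(a^2)/T .
\]
Both inequalities pass to $\PP$. Letting $T\to\infty$, we see that $z_a$ is square integrable and that $\EE z_a=L(a)$.

Each relation in \eqref{eq-identities} says that a finite tuple of coordinates lies in a closed set $B\subseteq\RR^d$. It holds $\PP_S$--almost surely for all large $S$. By weak convergence the tuple lies $\PP$--almost surely in the closure of $B$ in $[-\infty,\infty]^d$. Its entries are almost surely finite, so it lies in $B$.
\end{proof}

\subsection{Bessel families in non-nuclear spaces}

The following argument is the one behind the multiplicativity of Pietsch's Weyl numbers \cite{Pi80}.

\begin{lem}\label{lem-weyl}
Let $V$ be a locally convex space which is not nuclear. Then there is $p\in\P$ such that for all $q\in\P$ and $C>0$ some $p$--Bessel family $x_1,\dots,x_n$, $n\ge1$, satisfies $q'(x_i)>Cn^{-1/4}$ for all $i$.
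\end{lem}

\begin{proof}
Suppose the contrary. Enlarging $q$ to absorb the constant, we find for each $p\in\P$ some $q\ge p$ in $\P$ such that every $p$--Bessel family of length $n$ has a member with $q'(x_i)\le n^{-1/4}$. We verify \eqref{eq-nuclear}.

Let $H$ be a finite dimensional Euclidean space, and let $u\colon H\to V_p'$ be linear with $p'(u\xi)\le\kappa|\xi|$ for some $\kappa>0$. The map $u/\kappa$ sends orthonormal systems to $p$--Bessel families. So a maximal orthonormal system of vectors $e$ with $q'(ue)>\kappa n^{-1/4}$ has fewer than $n$ elements. On its orthogonal complement we have $q'(u\xi)\le\kappa n^{-1/4}|\xi|$. We apply this five times, each time with the next seminorm and the subspace just obtained. This gives $q\ge p$ in $\P$, depending only on $p$, with the following property. If $p'(u\xi)\le|\xi|$ on $H$, then for each $n$ we have $q'(u\xi)\le n^{-5/4}|\xi|$ on a subspace of codimension less than $5n$.

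Now let $x_1,\dots,x_d$ be $p$--Bessel, and define $u\colon\RR^d\to V_p'$ on the standard basis by $ue_i:=x_i$. Then $p'(u\xi)\le|\xi|$. Choose $f_d,f_{d-1},\dots,f_1$ in this order, with $f_l$ minimizing $q'(u\,\cdot)$ on the unit sphere of the $l$--dimensional space $\{f_{l+1},\dots,f_d\}^\perp$. We always have $q'(uf_l)\le1$, and counting dimensions gives $q'(uf_l)\le n^{-5/4}$ for $l\ge5n$. Since $q'(x_i)\le\sum_l|\langle e_i,f_l\rangle|\,q'(uf_l)$, Minkowski's inequality yields
\[
\Big(\sum_iq'(x_i)^2\Big)^{1/2}\le\sum_lq'(uf_l)\le4+5\sum_nn^{-5/4}.
\]
Thus a multiple of $q$ satisfies \eqref{eq-nuclear}, and $V$ is nuclear. This is a contradiction.
\end{proof}

\end{document}
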